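\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pv}{\operatorname{pv}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\imag}{\operatorname{Im}}
\newcommand{\T}{\mathbb T}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Fs}[1]{\dot{\mathcal F}^{#1,1}}
\newcommand{\mC}{\mathcal C}
\newcommand{\mG}{\mathcal G}
\newcommand{\mH}{\mathcal H}
\newcommand{\mI}{\mathcal I}
\newcommand{\mL}{\mathcal L}
\newcommand{\mP}{\mathcal P}
\newcommand{\mR}{\mathcal R}

\begin{document}

\title[A short proof for Muskat bubbles]{A short proof of global regularity for gravity unstable Muskat bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}

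\begin{abstract}
We consider a bubble of one fluid inside another in a planar porous medium, with gravity, surface tension, and arbitrary jumps of density and viscosity. Gancedo, Garc\'ia-Ju\'arez, Patel and Strain proved that a bubble within an explicit distance of a circle, in a norm that allows unbounded curvature, exists for all time, becomes analytic at once, and converges exponentially to a translating circle. We give a short, self-contained proof of this theorem. Our size condition has a closed form and is less restrictive than theirs. The vorticity is eliminated by an algebraic identity, and all the nonlinear estimates come from one bound on the logarithm of a chord quotient.
\end{abstract}

\maketitle

\section{Introduction}

Two immiscible incompressible fluids fill a planar porous medium of permeability $\kappa$. The first has viscosity $\mu_1$ and density $\rho_1$, and occupies a bounded simply connected region of area $\pi R^2$, the bubble. The second has viscosity $\mu_2$ and density $\rho_2$, and occupies the exterior. In each phase the velocity $\mathbf u$ and the pressure $P$ obey Darcy's law,
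\[
\frac{\mu_j}{\kappa}\,\mathbf u=-\nabla P-(0,\mathrm g\rho_j),\qquad \nabla\cdot\mathbf u=0 ,
\]
where $\mathrm g$ is gravity. The interface moves with the fluids, and the inner pressure exceeds the outer one by $\sigma>0$ times its curvature. The physical constants enter through
\[
A_\mu=\frac{\mu_2-\mu_1}{\mu_2+\mu_1},\qquad
A_\sigma=\frac{\kappa\sigma}{\mu_2+\mu_1},\qquad
A_\rho=\mathrm g\kappa\,\frac{\rho_2-\rho_1}{\mu_2+\mu_1}.
\]
A circle translating with velocity $(0,A_\rho)$ is a solution. Its stability is not evident, since for $A_\rho\neq0$ the heavier fluid lies on top along half of it.

Without gravity, the stability of circles goes back to Constantin and Pugh \cite{CP}. Ye and Tanveer \cite{YT} treated small smooth perturbations of a bubble driven by a pressure gradient, for any positive surface tension. Matioc and Walker \cite{MW} treated the one-phase capillary problem in almost critical Sobolev spaces. The result that concerns us is due to Gancedo, Garc\'ia-Ju\'arez, Patel and Strain \cite[Theorem 3.1]{GGPS}. It covers all values of the parameters and all tangent angles of an explicit size in the Wiener space $\Fs{1/2}$. Its proof uses a quantitative implicit function theorem, term by term bounds on the expansion of the Birkhoff--Rott integral, estimates for the vorticity, the diagonalization of an infinite matrix, a compactness argument, and a second set of estimates for uniqueness.

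The same authors later found a shorter approach in polar coordinates \cite{GGPS2}, which reaches critical regularity and needs no implicit function theorem. It still solves and expands the vorticity equation and diagonalizes the linear part, and its smallness constant is left uncomputed. Three-dimensional bubbles with equal viscosities are studied in \cite{GGHPS}.

Here we prove the theorem of \cite{GGPS}, explicit constants included, by a shorter route than either. We do not reprove the critical result of \cite{GGPS2}. The argument has four ingredients.
\begin{enumerate}
\item The Cauchy singular integral is an involution. This removes the vorticity and leaves one equation for the normal velocity relative to the translating circle.
\item The only nontrivial kernel in that equation is $\partial_\alpha\log Q$, where $Q$ is the ratio of a chord of the curve to the corresponding chord of the circle. We bound it by the product rule in the Wiener algebra of $\T^2$. The bound holds for complex angles, so Cauchy's inequality supplies the difference estimate.
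\item We add a term that vanishes on closed curves and damps the neutral frequencies $\pm1$. The closure constraint then never has to be solved.
\item A bounded weight on the frequencies, given by a one-line recursion, absorbs the linear effect of gravity.
\end{enumerate}

These devices have precedents. The tangent angle formulation, and the extraction of a Hilbert transform from the Birkhoff--Rott integral, come from Hou, Lowengrub and Shelley \cite{HLS}; see also Ambrose \cite{Am}. Identities between layer potentials are used to recast related problems in \cite{MM,MW}. For conformal maps, $\log Q$ is the generating function of the Grunsky coefficients. Damping a constraint is Baumgarte's method \cite{Ba}, and the moving pole of \cite{GGPS2} plays a similar part. The idea of absorbing the effect of translation in a frequency weight is due to Ye and Tanveer \cite{YT}, who work in Sobolev spaces. Wiener norms with growing exponential weights go back to Duchon and Robert \cite{DR}, and our local existence argument is of Fujita--Kato type \cite{FK}. The only nonelementary result we quote is the classical identity \eqref{plemelj}.

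\subsection{Outline}
Section \ref{sec:form} reduces the problem to one semilinear equation and computes its linear part. Section \ref{sec:main} states the theorem and compares its constants with those of \cite{GGPS}. The kernel is estimated in Section \ref{sec:kernel} and the nonlinearity in Section \ref{sec:velocity}. Section \ref{sec:global} proves existence, analyticity and decay, and Section \ref{sec:unique} proves uniqueness.

\section{Contour dynamics formulation}\label{sec:form}

We identify the plane with $\mathbb C$. For $f$ on $\T=\mathbb R/2\pi\mathbb Z$, let $\av f$ be its mean and $\hat f(k)=\av{fe^{-ik\alpha}}$. A prime on a function of $\alpha$ denotes $\partial_\alpha$. The Hilbert transform $\mH$ and the antiderivative $\partial^{-1}$ have symbols $-i\operatorname{sgn}k$ and $1/(ik)$, and both annihilate constants. We write
\[
|f|_A=\sum_k|\hat f(k)|,\qquad \|f\|_{\Fs s}=\sum_{k\neq0}|k|^s|\hat f(k)| .
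\]
The Wiener algebra is the space with norm $|\cdot|_A$.

\subsection{Parametrization}
Parametrize the interface counterclockwise with constant speed, so that its length is $2\pi\ell(t)$:
\[
z'=\ell e^{i\varphi},\qquad \varphi=\alpha+\vartheta,\qquad \vartheta=m+\theta,\qquad m=\av\vartheta .
\]
The Birkhoff--Rott integral of a vortex sheet strength $\omega$ is the complex conjugate of $\mC\omega/(2iz')$, where
\[
\mC f(\alpha)=\frac1\pi\pv\int_\T\frac{z'(\alpha)}{z(\alpha)-z(\beta)}f(\beta)\,d\beta .
\]
Darcy's law determines $\omega$, and the velocity $U$ along the normal $ie^{i\varphi}$, by
\begin{equation}\label{omega}
\omega+A_\mu\imag\mC\omega=\frac{2A_\sigma}{\ell}\vartheta''-2A_\rho\ell\sin\varphi,\qquad \av\omega=0,\qquad U=\frac1{2\ell}\real\mC\omega .
\end{equation}
With $T$ the tangential velocity, the system studied in \cite{GGPS} is
\begin{equation}\label{system}
\left\{
\begin{aligned}
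&\ell\,\vartheta_t=U'+T\varphi',\qquad T'=\varphi'U-\av{\varphi'U},\qquad T(0)=A_\rho\sin m,\\
&\pi R^2=\frac{\ell^2}2\imag\int_{-\pi}^\pi\int_0^\alpha e^{i(\varphi(\alpha)-\varphi(\eta))}\,d\eta\,d\alpha,\qquad \av{e^{i\varphi}}=0 .
\end{aligned}\right.
\end{equation}
The second line fixes $\ell$ through the area and says that the curve is closed. Every evolution equation below is understood to hold at almost every time, with each Fourier coefficient of the unknown absolutely continuous.

We measure length in units of $R$ and time in units of $R^3/A_\sigma$. Thus $R=A_\sigma=1$ from now on, except in Section \ref{sec:statement}, and $A_\rho$ stands for $A_\rho R^2/A_\sigma$. Put $b=(1+A_\mu)A_\rho$.

\subsection{The normal velocity}
Call a complex function $u\in\Fs2$ \emph{admissible} if $\av u=0$ and $\|u\|_{\Fs{1/2}}\le\frac1{25}$. It need not describe a closed curve. For such $u$ let $\phi=\alpha+u$ and
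\begin{equation}\label{length}
\ell^{-2}=1-\sum_{k\neq-1}\frac k{k+1}\,\widehat{e^{iu}}(k)\,\widehat{e^{-iu}}(-k).
\end{equation}
If $u$ is real, each term of the sum is nonnegative, so $\ell\ge1$. Next define
\[
Mf(\alpha,\beta)=\sum_{k\ne-1}\frac{\hat f(k)}{k+1}\,\frac{e^{i(k+1)\alpha}-e^{i(k+1)\beta}}{e^{i\alpha}-e^{i\beta}} .
\]
Each quotient is a finite geometric sum. Hence $M1=1$, and the Fourier coefficients on $\T^2$ are
\begin{equation}\label{Mhat}
\widehat{Mf}(j,n)=\frac{\hat f(j+n)}{|j+n+1|}\quad\text{if $j,n\ge0$ or $j,n\le-1$},\qquad \widehat{Mf}(j,n)=0\quad\text{otherwise}.
\end{equation}
Set
\[
Q=Me^{iu},\qquad \mG_uf(\alpha)=\frac1\pi\int_\T\partial_\alpha\log Q(\alpha,\beta)\,f(\beta)\,d\beta,
\]
\[
\mR f=\frac12\Big(\mG_uf+\overline{\mG_{\bar u}\bar f}\Big),\qquad
\mI f=\frac1{2i}\Big(\mG_uf-\overline{\mG_{\bar u}\bar f}\Big).
\]
For real $u$ and $f$, these are the real and imaginary parts of $\mG_uf$. They always have mean zero. Finally, define $v$ by
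\begin{equation}\label{v}
(1-A_\mu\mI)v=(\mH+\mR)u''+b\,\mI(\ell^2\cos\phi).
\end{equation}
Lemma \ref{lem:kernel} and its proof, which use only these definitions, show that $\ell^2$ is close to $1$, that $|Q-1|<1$, and that $\mR$ and $\mI$ have norm below $\frac1{10}$ on the Wiener algebra. So all these objects are well defined.

\begin{lemma}\label{lem:v}
Let $\vartheta=u$ be real and admissible, with $\av{e^{i\phi}}=0$. Then the area condition in \eqref{system} is \eqref{length}. Moreover \eqref{omega} has a unique solution in the Wiener algebra, and $\ell^2(U-A_\rho\cos\phi)=v$.
\end{lemma}

\begin{proof}
For $k\neq-1$ we have $\hat z(k+1)=\ell\,\widehat{e^{iu}}(k)/(i(k+1))$. The signed area is therefore
\[
\pi\sum_n n|\hat z(n)|^2=\pi\ell^2\sum_{k\neq-1}\frac{|\widehat{e^{iu}}(k)|^2}{k+1}.
\]
Since $\sum_{k\ne-1}|\widehat{e^{iu}}(k)|^2=1$, this equals $\pi$ exactly when \eqref{length} holds. We also get
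\[
z(\alpha)-z(\beta)=-i\ell\,(e^{i\alpha}-e^{i\beta})\,Q(\alpha,\beta).
\]
Thus $z$ is a positively oriented $C^2$ Jordan curve. The logarithmic derivative of this identity shows that the kernel of $\pi\mC$ is $\frac12\cot\frac{\alpha-\beta}2+\frac i2+\partial_\alpha\log Q$. So on functions of mean zero,
\[
\mC=\mH+\mR+i\mI .
\]
In particular, a Neumann series solves \eqref{omega}.

On any such curve the operator $Sf(\zeta)=\frac1{\pi i}\pv\int\frac{f(\xi)}{\xi-\zeta}\,d\xi$ satisfies
\begin{equation}\label{plemelj}
S1=1,\qquad S^2f=f\quad\text{for H\"older continuous }f,
\end{equation}
as a consequence of the Plemelj formulas \cite{Mu}. Since $\mC f=-iz'S(f/z')$, we have $\mC z'=-iz'$ and $\mC^2=-1$. The latter extends to the Wiener algebra by density. The imaginary parts of these identities are
\[
(\mH+\mR)\sin\phi=-(1+\mI)\cos\phi,\qquad (\mH+\mR)\mI=-\mI(\mH+\mR),
\]
the second on functions of mean zero. Applying $\frac\ell2(\mH+\mR)$ to the equation for $\omega$ now gives
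\[
(1-A_\mu\mI)(\ell^2U)=(\mH+\mR)u''+A_\rho(1+\mI)(\ell^2\cos\phi).
\]
Subtract $A_\rho(1-A_\mu\mI)(\ell^2\cos\phi)$ from both sides to obtain \eqref{v}.
\end{proof}

\subsection{Evolution system}
For admissible $u$ define
\begin{equation}\label{F}
\begin{gathered}
w=\partial^{-1}(\phi'v)+\av{u\phi'v},\qquad
\mP(u)=\frac1i\Big(\widehat{e^{iu}}(-1)e^{-i\alpha}-\widehat{e^{-iu}}(1)e^{i\alpha}\Big),\\
F(u)=v'+\phi'w-2\mP(u).
\end{gathered}
\end{equation}
The constant in $w$ makes $\av{\phi'w}=\av w-\av{uw'}=0$, so $\av{F(u)}=0$. For real $u$ we have $\mP(u)=2\imag(\av{e^{i\phi}}e^{-i\alpha})$, which vanishes when the curve is closed.

We change the parameter and the time by
\begin{equation}\label{change}
\vartheta(\alpha,t)=m(\tau)+u(\alpha+m(\tau),\tau),\qquad t=\int_0^\tau\ell^3\,d\tilde\tau .
\end{equation}
The functions $\theta$ and $u$ are translates of each other. They have the same Wiener norms and the same $\ell$, and the change is invertible.

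\begin{prop}\label{prop:equiv}
Let $u\in C([0,\tau_0];\Fs{1/2})\cap L^1(0,\tau_0;\Fs{7/2})$ be real and of mean zero, with $\|u\|_{\Fs{1/2}}<\frac1{25}$. Assume $\av{e^{i\phi}}=0$ at $\tau=0$. Then $\vartheta$ solves \eqref{system} if and only if
\begin{align}
u_\tau&=F(u),\label{ueq}\\
m_\tau&=-w(m,\tau)-A_\rho\ell^2\big(\sin(m+u(m,\tau))-\sin m\big).\label{meq}
\end{align}
\end{prop}

\begin{proof}
We first check that \eqref{ueq} keeps the curve closed. By Propositions \ref{prop:linear} and \ref{prop:N}, which concern a fixed time, $F(u)\in L^1(0,\tau_0;\Fs{1/2})$ and $\av{\phi'v}$ is integrable. So $d=\av{e^{i\phi}}$ is absolutely continuous. Averaging the identity
\[
\big((w+iv)e^{i\phi}\big)'=\big(i(v'+\phi'w)-\av{\phi'v}\big)e^{i\phi}
\]
gives $d_\tau=\av{\phi'v}d-2i\av{\mP(u)e^{i\phi}}$. Hence $|d_\tau|\le(|\av{\phi'v}|+4)|d|$, and $d\equiv0$ by Gronwall's inequality.

In both directions we may therefore assume that the curve is closed. Then $\mP(u)=0$. Since $\varphi(\alpha-m)=\phi(\alpha)$, Lemma \ref{lem:v} applies in the shifted parameter. In that parameter put $W=\ell^2(T-A_\rho\sin\phi)$. As $(\cos\phi)'=-\phi'\sin\phi$ and $(\sin\phi)'=\phi'\cos\phi$, the first line of \eqref{system} becomes
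\[
u_\tau=v'+(W-m_\tau)\phi',\qquad W'=\phi'v-\av{\phi'v},\qquad W(m)=A_\rho\ell^2(\sin m-\sin\phi(m)).
\]
The second equation says that $W-w$ does not depend on $\alpha$. Taking means, we see that the first is equivalent to \eqref{ueq} together with $m_\tau=W-w$. By the third, this last relation is \eqref{meq}.
\end{proof}

Equation \eqref{ueq} does not contain $m$ and carries no constraint. It is the equation we solve.

\subsection{Linearization}
Let $\mG_1$ and $\mI_1$ be the operators obtained from $\mG_u$ and $\mI$ on replacing $\log Q$ by its linear part $iMu$. Let $\Pi$ be the projection onto the frequencies $\pm1$. We write $F(u)=\mL u+N(u)$, where
\[
v_1=\mH u''+b\,\mI_1\cos\alpha,\qquad \mL u=(\partial_\alpha+\partial^{-1})v_1-2\Pi u,
\]
\begin{equation}\label{N}
N(u)=(\partial_\alpha+\partial^{-1})(v-v_1)+\partial^{-1}(u'v)+\big(u'w+\av w\big)-2\big(\mP(u)-\Pi u\big).
\end{equation}

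\begin{prop}\label{prop:linear}
For $k\ge1$ we have $\widehat{\mL u}(\pm k)=-a_k\hat u(\pm k)-b\,c_k\,\hat u(\pm(k+1))$, where
\[
a_1=2,\qquad a_k=k(k^2-1)\quad(k\ge2),\qquad c_k=\frac{(k^2-1)(k+1)}{k(k+2)} .
\]
\end{prop}

\begin{proof}
By linearity we may take $u$ real and consider only $+k$. The $j$th coefficient of $\mG_1\cos\alpha$ is $-j\big(\widehat{Mu}(j,1)+\widehat{Mu}(j,-1)\big)$. By \eqref{Mhat}, this equals $-\frac k{k+2}\hat u(k+1)$ for $j=k$ and $\hat u(-k-1)$ for $j=-k$. Taking the imaginary part of this function gives
\[
\hat v_1(k)=ik^2\hat u(k)+ib\,\frac{k+1}{k+2}\,\hat u(k+1).
\]
It remains to multiply by the symbol $i(k^2-1)/k$ of $\partial_\alpha+\partial^{-1}$.
\end{proof}

\section{Notation and main results}\label{sec:main}

\subsection{Notation}
Let $\|f\|_{\Fs s_\nu}=\sum_{k\ne0}e^{\nu|k|}|k|^s|\hat f(k)|$. When $\nu$ depends on time, continuity in $\Fs s_\nu$ means continuity of $e^{\nu(t)|\partial_\alpha|}f(t)$ in $\Fs s$.

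In the proofs we fix $\nu\ge0$ and $J\in\mathbb N\cup\{\infty\}$, and use
\[
\chi_k=e^{\nu\min(|k|,J)},\qquad \|f\|_s=\sum_k\chi_k|k|^s|\hat f(k)| .
\]
The term $k=0$ is included when $s=0$. The weight is nondecreasing in $|k|$ and satisfies $\chi_{j+k}\le\chi_j\chi_k$. Hence
\[
|f|_A\le\|f\|_0,\qquad \|fg\|_0\le\|f\|_0\|g\|_0,\qquad \|fg\|_{1/2}\le\|f\|_{1/2}\|g\|_0+\|f\|_0\|g\|_{1/2}.
\]
For $u$ of mean zero we always abbreviate
\[
x=\|u\|_{1/2},\qquad X=\|u\|_2 .
\]
Then $\|u\|_s$ is nondecreasing in $s$, and H\"older's inequality gives
\begin{equation}\label{interp}
\|u\|_1^2\le\|u\|_1\|u\|_{3/2}\le xX,\qquad X^2\le x\|u\|_{7/2}.
\end{equation}

\subsection{Main results}\label{sec:statement}
In the original units, set
\[
B=\frac{|A_\rho|R^2}{A_\sigma},\qquad |b|=(1+A_\mu)B,\qquad
\Gamma=\sum_{j\ge0}\frac{4|b|^j}{((j+2)!)^2},\qquad
\varepsilon=\frac1{25(1+3|b|)\Gamma^2}.
\]

\begin{thm}\label{thm:main}
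Let $A_\mu\in[-1,1]$, $A_\rho\in\mathbb R$, $A_\sigma>0$ and $R>0$. Let $\vartheta_0=m_0+\theta_0$ be real, with $\av{\theta_0}=0$, $\av{e^{i(\alpha+\vartheta_0)}}=0$ and
\[
\|\theta_0\|_{\Fs{1/2}}<\varepsilon .
\]
Then \eqref{system} has a global solution $\vartheta=m+\theta$ with datum $\vartheta_0$. It is classical and analytic in $\alpha$ for $t>0$. For every $t_0>0$ it is the only solution in $C([0,t_0];\Fs{1/2})\cap L^1(0,t_0;\Fs{7/2})$.

Let $0\le\lambda\le1$, let $\nu$ be a $C^1$ function with $\nu(0)=0$ and $0\le\nu_t\le\lambda A_\sigma/R^3$, and put
\[
D=\frac{3-\lambda}4-\frac{\|\theta_0\|_{\Fs{1/2}}}{2\varepsilon}>0 .
\]
Then $\vartheta\in C([0,\infty);\Fs{1/2}_\nu)\cap L^1(0,\infty;\Fs{7/2}_\nu)$, and for all $t\ge0$,
\begin{align}
\|\theta(t)\|_{\Fs{1/2}_\nu}+\frac{A_\sigma}{R^3}D\int_0^t\|\theta(s)\|_{\Fs{7/2}_\nu}\,ds&\le\Gamma\|\theta_0\|_{\Fs{1/2}},\label{energy}\\
\|\theta(t)\|_{\Fs{1/2}_\nu}&\le\Gamma\|\theta_0\|_{\Fs{1/2}}\,e^{-(1-\lambda)A_\sigma t/R^3},\label{decay}\\
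|m(t)-m_0|&\le\frac{(1+4B)\Gamma}{D}\|\theta_0\|_{\Fs{1/2}} .\label{mean}
\end{align}
\end{thm}

\begin{remark}
Theorem \ref{thm:main} contains \cite[Theorem 3.1]{GGPS} with the constants stated there. This remark checks that claim from their definitions and is not used later.

That theorem takes $\nu=\nu_0t/(1+t)$, so $\lambda=\nu_0R^3/A_\sigma$. Its threshold $K$ and its dissipation and decay rate $\mathcal D>0$ satisfy
\[
K\le\frac{3C_S}{4C_{41}},\qquad \mathcal D\le\frac34-\lambda-C_{41}C_S\|\theta_0\|_{\Fs{1/2}},
\]
where the derivative of $\nu$ in the definition of $\mathcal D$ is taken at its maximum $\nu_0$. It has $C_S^2$ in place of $\Gamma$ in \eqref{energy} and \eqref{decay}. For the mean it has a constant $C_{42}\ge(1+4B)C_S^2/\mathcal D$.

Since $j(j+3)\le(j+2)^2$ and $8j\le(j+2)^2$,
\[
\Gamma\le\sum_{j\ge0}\frac{6|b|^j}{j!\,(j+3)!}\le C_S,\qquad \Gamma\le e^{|b|/8}.
\]
Evaluating the increasing functions $C_i$ of \cite{GGPS} at zero gives $C_{\mR}\ge3$, $C_1\ge13$, $C_3\ge13$, $C_4\ge26$ and $2C_{40}\ge9$. It also gives
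\[
C_{35}\ge3C_{\mR}+2\ge11,\qquad C_{36}\ge(1+|A_\mu|)(C_1+C_3+C_4+4C_{\mR}+1)\ge65(1+|A_\mu|).
\]
Therefore
\[
\frac{C_{41}}{C_S}\ge C_S\big(2C_{40}+C_S(C_{35}+BC_{36})\big)\ge\Gamma^2\Big(\frac9\Gamma+11+65|b|\Big)\ge20(1+3|b|)\Gamma^2=\frac4{5\varepsilon}.
\]
It follows that $K\le\frac{15}{16}\varepsilon$ and $\mathcal D\le\min(D,1-\lambda)$. Together with $\Gamma\le C_S^2$, this proves the claim.
\end{remark}

\section{Fourier multiplier estimates}\label{sec:kernel}

In this section and the next, $u$ is complex and of mean zero, with $x\le\frac1{25}$ and $X<\infty$. In this range
\[
e^x\le1.05,\qquad e^x-1\le1.03x,\qquad e^x-1-x\le0.525x^2 .
\]

\begin{lemma}\label{lem:kernel}
We have $|\ell^{\pm2}-1|\le x/10$ and
\[
\|\mG_uf\|_0\le2.2\,x\,|f|_A,\qquad \|(\mG_u-\mG_1)f\|_2\le15\,xX\,|f|_A,\qquad \|\mG_uf\|_2\le2.6\,X\,|f|_A .
\]
The first and third operator bounds also hold for $\mR$ and $\mI$, and the second for $\mI-\mI_1$.
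\end{lemma}

\begin{proof}
In \eqref{length} the term $k=0$ vanishes and $|k/(k+1)|\le2$. So $|\ell^{-2}-1|\le2(e^x-1)^2\le0.09x$, which gives the first claim.

For functions on $\T^2$ we use the two norms
\[
\|G\|_*=\sum_{j,n}\chi_j|\hat G(j,n)|,\qquad [G]=\sup_n\sum_j\chi_j|\hat G(j,n)| .
\]
Young's inequality gives $\|G_1G_2\|_*\le\|G_1\|_*\|G_2\|_*$ and $[G_1G_2]\le[G_1]\,\|G_2\|_*$. The $j$th coefficient of $\frac1\pi\int G(\cdot,\beta)f(\beta)\,d\beta$ is $2\sum_n\hat G(j,n)\hat f(-n)$, so
\begin{equation}\label{schur}
\Big\|\frac1\pi\int_\T G(\cdot,\beta)f(\beta)\,d\beta\Big\|_0\le2[G]\,|f|_A .
\end{equation}
The support in \eqref{Mhat} has exactly $|k+1|$ points with $j+n=k$, and at each of them $|j|\le\min(|k|,|k+1|)$. Hence
\begin{equation}\label{Mbound}
\|\partial_\alpha^sMf\|_*\le\|f\|_s,\qquad [\partial_\alpha^{s+1}Mf]\le\|f\|_s\qquad(s=0,1,2).
\end{equation}
The gain of one derivative in the second inequality is the key point.

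Let $g=e^{iu}-1$, so that $Q=1+Mg$. From $g'=iu'e^{iu}$, $(g-iu)''=iu''g-(u')^2e^{iu}$ and \eqref{interp} we get
\[
\|g\|_0\le1.03x,\qquad \|g\|_1^2\le1.11\,xX,\qquad \|g-iu\|_2\le2.1\,xX .
\]
Thus $\|Q-1\|_*\le1.03x$, and a geometric series gives $\|Q^{-1}-1\|_*\le1.1x$ and $\|Q^{-1}\|_*\le1.05$. Consequently $[Q_\alpha/Q]\le1.05\|g\|_0\le1.1x$. By \eqref{schur}, this is the first operator bound.

For the second, write
\[
\partial_\alpha^3(\log Q-iMu)=\frac{\partial_\alpha^3M(g-iu)}Q+i\,\partial_\alpha^3Mu\,\Big(\frac1Q-1\Big)-\frac{3Q_{\alpha\alpha}Q_\alpha}{Q^2}+2\Big(\frac{Q_\alpha}Q\Big)^3 .
\]
In each term we measure one factor with the most derivatives in $[\,\cdot\,]$, and the others in $\|\cdot\|_*$. By \eqref{Mbound}, the norm $[\,\cdot\,]$ of the sum is at most
\[
1.05\|g-iu\|_2+1.1\,xX+(3+2.2x)(1.05)^2\|g\|_1^2\le7.5\,xX .
\]
Now apply \eqref{schur}. The third bound follows from the second, because $\|\mG_1f\|_2\le2X|f|_A$ by \eqref{schur} and \eqref{Mbound}. The last assertion holds because the norms $\|\cdot\|_s$ and $|\cdot|_A$ are invariant under conjugation.
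\end{proof}

\section{\textit{A priori} estimates on the velocity}\label{sec:velocity}

\begin{prop}\label{prop:N}
We have $\|v\|_0\le(1.2+2.6|b|)X$,
\begin{equation}\label{wbound}
\|w\|_1\le(1+\|u\|_1)\|v\|_0,\qquad \|w\|_0\le(1+x)(1+\|u\|_1)\|v\|_0,
\end{equation}
and
\begin{equation}\label{Nbound}
\|N(u)\|_{1/2}\le12(1+3|b|)\,X^2 .
\end{equation}
\end{prop}

\begin{proof}
Let $\psi=\ell^2\cos\phi$. Then $|\psi-\cos\alpha|_A\le e^x-1+xe^x/10\le1.2x$, and so $|\psi|_A\le1.05$. Equation \eqref{v} and Lemma \ref{lem:kernel} give
\[
(1-2.2x)\|v\|_0\le(1+2.2x)X+2.2\cdot1.05\,|b|\,x .
\]
Since $x\le X$, this proves the bound on $v$. The bounds \eqref{wbound} are immediate from \eqref{F}. Next,
\[
v-v_1=\mR u''+A_\mu\mI v+b\,\mI(\psi-\cos\alpha)+b(\mI-\mI_1)\cos\alpha ,
\]
so Lemma \ref{lem:kernel} yields
\[
\|v-v_1\|_2\le2.6X\big(X+\|v\|_0+1.2|b|x\big)+15|b|\,xX\le(5.8+25|b|)X^2 .
\]
This bounds the first term of \eqref{N}, because $|k-1/k|\le|k|$ for $k\neq0$. For the other three we use \eqref{interp} and \eqref{wbound}:
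\begin{align*}
\|\partial^{-1}(u'v)\|_{1/2}&\le X\|v\|_0,\\
\|u'w\|_{1/2}&\le\|u\|_{3/2}\big(\|w\|_0+\|w\|_1\big)\le(2+x)(1+x)X\|v\|_0\le2.2X\|v\|_0,\\
2\|\mP(u)-\Pi u\|_{1/2}&\le4(e^x-1-x)\le2.1X^2 .
\end{align*}
The total is at most $(11.8+34|b|)X^2$.
\end{proof}

\section{Global existence and instant analyticity}\label{sec:global}

\subsection{Local existence}
In this subsection $\nu=0$.

\begin{prop}\label{prop:local}
Let $u_0$ be real and of mean zero, with $\|u_0\|_{1/2}<\frac1{25}$. Then \eqref{ueq} has a unique maximal solution
\[
u\in C([0,\tau_*);\Fs{1/2})\cap L^1_{\rm loc}([0,\tau_*);\Fs{7/2})
\]
with datum $u_0$ and $\|u\|_{1/2}<\frac1{25}$. If $\sup\|u\|_{1/2}<\frac1{25}$ and $\int_0^{\tau_*}\|u\|_{7/2}\,d\tau<\infty$, then $\tau_*=\infty$.
\end{prop}

\begin{proof}
Let $\mathsf A$ be the multiplier $a_{|k|}$, and write \eqref{ueq} as $u_\tau+\mathsf Au=\Psi(u)$. By Proposition \ref{prop:linear}, the inequality $c_k\le k+1$, and \eqref{Nbound},
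\begin{equation}\label{Psi}
\|\Psi(u)\|_{1/2}\le C(1+\|u\|_2)^2
\end{equation}
for all complex admissible $u$. Each Fourier coefficient of $\Psi(u)$ is holomorphic in $u$. Indeed, $\ell^2$, $\cos\phi$, $\mP$, $\mR$ and $\mI$ are given by norm convergent power series in $u$, and $v$ by a uniformly convergent Neumann series.

Fix $r$ with $\|u_0\|_{1/2}<r<\frac1{25}$. Take distinct admissible $u$ and $\tilde u$ with $\|u\|_{1/2},\|\tilde u\|_{1/2}\le r$, and put
\[
y=\tilde u-u,\qquad h=1+\|u\|_2+\|\tilde u\|_2,\qquad \frac1\varrho=\frac{\|y\|_2}h+\frac{\|y\|_{1/2}}{\frac1{25}-r}.
\]
If $\zeta\in\mathbb C$ lies within distance $\varrho$ of $[0,1]$, then $\|u+\zeta y\|_{1/2}<\frac1{25}$ and $\|u+\zeta y\|_2\le2h$. Cauchy's formula for each coefficient, together with \eqref{Psi}, gives $\|\partial_\zeta\Psi(u+\zeta y)\|_{1/2}\le Ch^2/\varrho$ on $[0,1]$. Therefore
\begin{equation}\label{lip}
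\|\Psi(\tilde u)-\Psi(u)\|_{1/2}\le C_r\big(h\|\tilde u-u\|_2+h^2\|\tilde u-u\|_{1/2}\big).
\end{equation}

Let $Y$ be the space of real functions of mean zero in $C([0,\tau_0];\Fs{1/2})\cap L^2(0,\tau_0;\Fs2)$. Since $a_k\ge\frac34k^3$, solving $y_\tau+\mathsf Ay=f$ one frequency at a time gives
\begin{equation}\label{heat}
\|y(\tau)\|_{1/2}+\frac34\int_0^\tau\|y\|_{7/2}\le\|y(0)\|_{1/2}+\int_0^\tau\|f\|_{1/2}.
\end{equation}
By \eqref{interp}, this controls $\|y\|_Y$ with a constant independent of $\tau_0$.

Let $u^0=e^{-\tau\mathsf A}u_0$ and $0<\delta<r-\|u_0\|_{1/2}$. Choose $\tau_0$ so small that $1+\|u^0\|_2$ has norm at most $\delta$ in $L^2(0,\tau_0)$. On the closed ball of radius $\delta$ about $u^0$ in $Y$ we then have $\|h\|_{L^2}\le4\delta$. By \eqref{Psi}--\eqref{heat}, the map
\[
u\mapsto u^0+\int_0^\tau e^{-(\tau-s)\mathsf A}\Psi(u(s))\,ds
\]
sends this ball into the concentric ball of radius $C\delta^2$, and has Lipschitz constant at most $C\delta$. For small $\delta$ it has a fixed point, which lies in $L^1(0,\tau_0;\Fs{7/2})$ by \eqref{heat}.

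For any two solutions, $\|h\|_{L^2}$ is small on short intervals, so \eqref{lip} and \eqref{heat} give uniqueness. Finally, suppose the last two hypotheses hold and $\tau_*<\infty$. Then $\Psi(u)\in L^1(0,\tau_*;\Fs{1/2})$ by \eqref{Psi} and \eqref{interp}. So $u$ has a limit at $\tau_*$ of norm below $\frac1{25}$ and can be continued, a contradiction.
\end{proof}

\subsection{\textit{A priori} estimates}
Gravity feeds frequency $k-1$ from frequency $k$. To pay for this we use the weights
\[
p_1=p_2=1,\qquad p_k=1+\frac{|b|}{k^2}\,p_{k-1}\quad(k\ge3).
\]

\begin{lemma}\label{lem:weights}
We have $1\le p_k\le\Gamma$. For $0\le q\le\frac53$ and $k\ge1$, with $p_0c_0=0$,
\[
p_k(a_k-qk)-|b|\,p_{k-1}c_{k-1}\ge a_k-qk\ge\frac{3-q}4\,k^3 .
\]
\end{lemma}

\begin{proof}
Iterating the recursion gives
\[
p_k=\sum_{j=0}^{k-2}\frac{|b|^j}{\big(k(k-1)\cdots(k-j+1)\big)^2}.
\]
The product of $j$ factors in the denominator is at least $3\cdot4\cdots(j+2)$, so $p_k\le\Gamma$.

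The first inequality of the lemma is an equality for $k\le2$, since $c_1=0$. For $k\ge3$ we have $|b|p_{k-1}=(p_k-1)k^2$, so it follows from
\[
k^2c_{k-1}=\frac{k^4(k-2)}{k^2-1}\le k(k^2-3)\le a_k-qk .
\]
The second inequality follows from $k\le k^3/4$ if $k\ge2$, and from $q\le\frac53$ if $k=1$.
\end{proof}

\begin{prop}\label{prop:energy}
Under the hypotheses of Theorem \ref{thm:main}, the solution of \eqref{ueq} with datum $u_0=\theta_0(\cdot-m_0)$ is global. As a function of $t$, it satisfies \eqref{energy} with $u$ in place of $\theta$.
\end{prop}

\begin{proof}
We use the norms with $\nu=\nu(t(\tau))$ and $J<\infty$. On compact time intervals they are equivalent to the unweighted ones. Hence
\[
E=2\sum_{k\ge1}p_k\chi_kk^{1/2}|\hat u(k)|
\]
is finite and locally absolutely continuous on $[0,\tau_*)$. We have $x\le E$ and
\[
E(0)\le\Gamma\|\theta_0\|_{\Fs{1/2}}<\Gamma\varepsilon\le\tfrac1{25}.
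\]
Put $q=\lambda\ell^3\le1.01$. Then $\partial_\tau\chi_k\le qk\chi_k$, and Proposition \ref{prop:linear} gives
\[
\partial_\tau|\hat u(k)|\le-a_k|\hat u(k)|+|b|c_k|\hat u(k+1)|+|\widehat{N(u)}(k)| .
\]
Multiply by $2p_k\chi_kk^{1/2}$ and sum. In the middle term, shift the index and use that $\chi_kk^{1/2}$ is nondecreasing. As long as $E<\Gamma\varepsilon$, Lemma \ref{lem:weights}, \eqref{Nbound} and \eqref{interp} yield
\[
\ell^3E_t=E_\tau\le-\Big(\frac{3-\lambda\ell^3}4-12(1+3|b|)\Gamma E\Big)\|u\|_{7/2}.
\]
We have $1\ge\ell^{-3}\ge1-E/2$ by Lemma \ref{lem:kernel}, and $12.5(1+3|b|)\Gamma=1/(2\Gamma\varepsilon)$. Dividing by $\ell^3$ gives
\[
E_t\le-\Big(\frac{3-\lambda}4-\frac E{2\Gamma\varepsilon}\Big)\|u\|_{7/2}.
\]
The bracket is positive while $E<\Gamma\varepsilon$. So $E$ never increases, and $E_t\le-D\|u\|_{7/2}$ on the whole interval of existence. Integrating and letting $J\to\infty$ proves \eqref{energy}, by monotone convergence. Proposition \ref{prop:local} then gives $\tau_*=\infty$.
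\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}: existence and estimates]
Let $u$ be as in Proposition \ref{prop:energy}, and use unweighted norms for the moment. The right side of \eqref{meq} is bounded and Lipschitz in $m$, with constant $C(\|w\|_0+\|w\|_1+\|u\|_1)$. By Proposition \ref{prop:N} this is at most $C(1+X)^2$, which is locally integrable in time. So \eqref{meq} has a unique global solution with $m(0)=m_0$. By Proposition \ref{prop:equiv}, formula \eqref{change} defines a global solution of \eqref{system}, and it satisfies \eqref{energy}.

To get \eqref{decay}, apply \eqref{energy} with $\nu(t)+(1-\lambda)t$ in place of $\nu$ and $1$ in place of $\lambda$.

By Proposition \ref{prop:linear} and \eqref{Nbound} with $J=\infty$, the time derivative of $e^{\nu(t)|\partial_\alpha|}u$ is bounded in $\Fs{1/2}$ by $C\|u\|_{\Fs{7/2}_\nu}$, which is integrable. Thus $u$, and with it $\vartheta$, is continuous in $\Fs{1/2}_\nu$. The choice $\nu=t$ shows that for $t>0$ the solution is analytic in $\alpha$ and continuous in time in every $\Fs s$. The right sides of \eqref{ueq} and \eqref{meq} are then continuous, so the solution is classical.

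It remains to prove \eqref{mean}, again in unweighted norms. The curve is closed, so $\widehat{e^{iu}}(-1)=0$ and $|\hat u(\pm1)|\le e^x-1-x$. Hence
\[
X\le1.05x^2+2^{-3/2}\|u\|_{7/2}\le0.4\|u\|_{7/2}.
\]
By \eqref{interp}, $(1+\|u\|_1)X\le X+X^2\le0.44\|u\|_{7/2}$. Using \eqref{meq}, Proposition \ref{prop:N}, $\ell\ge1$ and $|b|\le2B$, we obtain
\[
|m_t|\le\|w\|_0+Bx\le(1+4B)\|u\|_{7/2}.
\]
Integrating and using \eqref{energy} gives \eqref{mean}.
\end{proof}

\begin{remark}
The interface is recovered as follows. Let $V=(T+iU)e^{i\varphi}$, move $z(0,t)$ with velocity $V(0,t)$, and put $z=z(0,t)+\ell\int_0^\alpha e^{i\varphi}$. By \eqref{system}, $(z_t-V)'=\gamma z'$ with $\gamma=(\ell_t+\av{\varphi'U})/\ell$. Since $\av U=0$, the area changes at the relative rate $2\gamma$. The area is constant, so $\gamma=0$ and $z_t=V$.

Moreover $|z_t-iA_\rho|=\ell^{-2}|w+m_\tau+iv|\le C\|\theta\|_{\Fs{7/2}}$. By \eqref{energy} with $\nu=t$, the curve $z-iA_\rho t$ converges exponentially fast to a circle of the same area.
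\end{remark}

\section{Uniqueness}\label{sec:unique}

\begin{proof}[Proof of Theorem \ref{thm:main}: uniqueness]
Let $\tilde\vartheta=\tilde m+\tilde\theta$ be a solution in $C([0,t_0];\Fs{1/2})\cap L^1(0,t_0;\Fs{7/2})$ with datum $\vartheta_0$. Let $t_1\in(0,t_0]$ be maximal such that $\|\tilde\theta\|_{\Fs{1/2}}<\frac1{25}$ on $[0,t_1)$. On that interval, Proposition \ref{prop:equiv} turns $\tilde\vartheta$ into a solution $(\tilde u,\tilde m)$ of \eqref{ueq} and \eqref{meq}.

Proposition \ref{prop:local} gives $\tilde u=u$, so the two time changes agree. Uniqueness for \eqref{meq} then gives $\tilde m=m$. By continuity $\tilde\vartheta=\vartheta$ on $[0,t_1]$. In particular
\[
\|\tilde\theta(t_1)\|_{\Fs{1/2}}\le\Gamma\|\theta_0\|_{\Fs{1/2}}<\tfrac1{25},
\]
which forces $t_1=t_0$.
\end{proof}

\end{document}
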